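\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\def\pt{p_t}
\def\as{\alpha_s}
\def\cO{{\cal O}}

\begin{document}
\title{Heavy-quark jets without linear mass corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Infrared safe flavour algorithms allow $b$-jet spectra to be computed with
massless quarks, and the error was expected to be of order $m^2/\pt^2$. We
show that for the flavour-$k_t$ and IFN algorithms it is of order $m/\pt$
already at NLO, and derive the coefficient at finite jet radius. We then
define heavy-quark jets for which this term cancels exactly, leaving
$\cO(m^2\ln^2 m)$ at NLO. The definition keeps anti-$k_t$ kinematics, does
not depend on matrix elements or parton distributions, and leaves existing
massless predictions unchanged.
\end{abstract}

\section{Introduction}

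The flavour-$k_t$ algorithm~\cite{BSZ06} made it possible to predict the
inclusive $b$-jet spectrum with massless quarks, and this reduced the
next-to-leading order (NLO) uncertainty by about a factor of
three~\cite{BSZ07,Z07}. The price was estimated to be a correction of order
$m^2/\pt^2$, up to logarithms, where $m$ is the heavy-quark mass. For $b$-jets
with $\pt=100$~GeV this is $0.2\%$. Later
algorithms~\cite{SDF,CMP,GHS,IFN,LH} combine a safe flavour with exact or
approximate anti-$k_t$~\cite{antikt} kinematics. Among them, interleaved
flavour neutralisation (IFN) has been tested for safety through
$\as^6$~\cite{IFN}.

Safety means that the limit $m\to0$ exists, but it does not say how fast the
limit is reached. Two things stand out in recent work. The first is that mass
effects are not at the per mille level. Generet~\cite{Generet}, whose
leading-power formula holds up to $\cO(m/\pt)$, showed that power corrections
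to $b$-jet cross sections can be significant, and Ref.~\cite{Biello} finds up
to $20\%$ in $b$-jet distributions for $b\bar bH$ production. The second is
that the remedy has been to put the mass back into the calculation, either in
full~\cite{Biello,GRWZ} or in collinear jet functions~\cite{DKL,LR}. To our
knowledge no flavour definition has been shown to give the massless spectrum
the quadratic accuracy that was first expected of it.

The difficulty can be seen in a gluon that splits into a hard $b$ and a $\bar
b$ with small momentum fraction $z$. The probability is
$(\as T_R/2\pi)\,dz\,dk_\perp^2/(k_\perp^2+m^2)$, and a $b$-jet of radius $R$
results if $k_\perp>z\pt R$. Including the charge conjugate splitting, the mass
changes the rate by
\begin{equation}
  \label{eq:estimate}
  -\frac{\as T_R}{\pi}\int_0^\infty dz\,
  \ln\Big(1+\frac{m^2}{z^2\pt^2R^2}\Big)=-\as T_R\,\frac{m}{R\,\pt}\,.
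\end{equation}
This term is linear in $m$, and it multiplies the large gluon-jet cross
section. It is implicit in the massive small-$R$ functions of
Ref.~\cite{DKL}, and we do not claim it as new. At finite $R$ it is not the
whole answer, because the soft quark can come from any hard leg and the
amplitudes interfere.

In the following we compute the complete linear term and show that it is an
integral along the edge of the jet. We then remove it by changing the way a
single slow heavy quark is counted. The idea of cancelling a leading power
correction with a term that has no effect in the limit is borrowed from
Symanzik's improvement of lattice actions~\cite{Symanzik}. The derivations are
given in the appendices.

\section{The improved heavy-quark jet algorithm}
\label{sec:algo}

We start from a base algorithm with $R\le1$. This is either anti-$k_t$ with IFN
and its default parameters~\cite{IFN}, or flavour-$k_t$ with
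$\alpha=1$~\cite{Z07}. It gives each jet $J$ a tag $t_J$, equal to 1 if the jet
has net heavy flavour and to 0 otherwise. For each jet we then proceed as
follows.
\begin{enumerate}
\item Boost along the beam and rotate about it, so that $J$ has rapidity and
  azimuth zero. Let $Y$ be the rapidity of the hardest other jet.
\item Call a heavy quark or antiquark \emph{slow} if its energy in this frame
  is below $p_{t,J}/2$. Stop unless there is another jet and the event contains
  exactly one slow heavy quark.
\item If the slow quark has momentum $k$, replace the tag by
  \begin{equation}
    \label{eq:retag}
    t_J\;\to\;t_J+(1-2t_J)\,q(k/m,Y)\,.
  \end{equation}
\end{enumerate}
Thus $q=0$ keeps the tag and $q=1$ reverses it. The function $q$ is bounded
and piecewise smooth, and it vanishes when the energy $E$ of the quark exceeds a
fixed multiple of $m$. Jet momenta are never altered.

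To specify $q$, let $y,\phi,k_t$ be the rapidity, azimuth and transverse
momentum of $k$, and set
\[
  m_t=\sqrt{k_t^2+m^2},\qquad k^\pm=m_te^{\pm y},\qquad v=k_t/m_t,\qquad
  X=k_x/m_t=v\cos\phi .
\]
The phase space measure is $d\Phi=d^3k/E=dy\,dk_x\,dk_y$. We label the beams
1 and 2, the jet 3 and the recoiling jet 4, and give them the real spinors
\begin{equation}
  \lambda_1=(0,1),\quad \lambda_2=(1,0),\quad \lambda_3=(1,1),\quad
  \lambda_4=(e^{-Y/2},-e^{Y/2}) .
\end{equation}
From these we form the ten functions $F_{ij}=F_{ji}$,
\begin{equation}
  \label{eq:F}
  F_{ij}=\frac{K_{ij}}{K_{ii}K_{jj}},\qquad
  K_{ij}=\lambda_i^T\begin{pmatrix}k^+&-k_x\\-k_x&k^-\end{pmatrix}\lambda_j
  \equiv m_t\,\kappa_{ij}(y,X) .
\end{equation}
Each $K_{ii}$ is proportional to $p_i\cdot k$. For example
$\kappa_{33}=2(\cosh y-X)$.

Let $A$ be the region of the $(y,\phi)$ plane in which the base algorithm
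merges a very soft heavy quark with jet 3, and let $w(y,\phi)$ be 1 inside $A$
and 0 outside. Explicitly,
\begin{equation}
  \label{eq:A}
  A=\{y^2+\phi^2<R^2h(y)\},\qquad
  h=\begin{cases}1 & \text{IFN},\\
  \min\big(k_{tB}(y),k_{t\bar B}(y)\big)/\pt & \text{flavour-}k_t,\end{cases}
\end{equation}
where $k_{tB}$ and $k_{t\bar B}$ are the beam hardness functions of
Ref.~\cite{Z07} for the two-jet event. Let $d\ell$ be the arc length on
$\partial A$ and $(n_y,n_\phi)$ the outward normal. With $v=\sin\vartheta$,
define
\begin{equation}
  \label{eq:L}
  L_{ij}=\oint_{\partial A}d\ell\int_0^{\pi/2}d\vartheta\;
  \frac{v\,n_y\,\partial_y\kappa_{ij}-n_\phi\sin\phi\;\partial_X\kappa_{ij}}
       {\kappa_{ii}\,\kappa_{jj}} .
\end{equation}
These integrals are finite, since $\partial A$ avoids the hard directions. We
call the algorithm \emph{improved} if $q$ satisfies the ten conditions
\begin{equation}
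  \label{eq:cond}
  \int d\Phi\,(1-2w)\,q\,F_{ij}=-m\,L_{ij}\,.
\end{equation}
They involve only geometry, and we give two solutions.

The first is explicit and holds for both base algorithms. Let $a,b$ run over the
ten pairs $i\le j$, and take
\begin{equation}
  \label{eq:gram}
  q=-(1-2w)\,\Theta(2m-E)\;m\sum_{a,b}F_a\,(G^{-1})_{ab}\,L_b\,,\qquad
  G_{ab}=\int_{E<2m}d\Phi\,F_aF_b\,.
\end{equation}
The matrix $G$ is independent of $m$, and it is invertible
(Appendix~\ref{app:indep}). With this choice the tag of an affected jet becomes
a real weight, which may lie outside $[0,1]$.

The second solution, for IFN, has $q\in\{0,1\}$ everywhere, so that every jet
either is or is not a $b$-jet. It reverses the tag when $(y,X)$ lies in one of
finitely many small discs and $|k_y|/m$ lies in a corresponding window. We
prove in Appendix~\ref{app:integer} that suitable discs and windows exist.

For massless quarks $q$ vanishes, so all massless predictions for the base
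algorithm carry over, as does its infrared safety. Step 2 ensures that they
remain the $m\to0$ limit beyond NLO. By standard power counting~\cite{CSS},
soft particles couple to the rest of the event at leading power only through
gluons, so soft heavy quarks come in pairs. Step 3 does not act on such pairs.

\section{Results}

We consider the inclusive spectrum
$\sigma_m=\langle\sum_Jt_J\,g(p_{t,J},y_J)\rangle$ through $\cO(\as^3)$, computed
with four light flavours and a quark of pole mass $m$. The bin function $g$ is
smooth, has compact support and vanishes for $\pt<Q$. The scales are fixed, and
the parton distributions are smooth and vanish smoothly at $x=1$.

Let $\sigma_0$ denote the terms of $\sigma_m$ that do not vanish as $m\to0$.
By collinear factorisation for heavy quarks~\cite{Collins,BSZ07}, $\sigma_0$ is
the massless five-flavour NLO result, with its parton distributions and coupling
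re-expanded in the four-flavour ones. Our results concern the difference
$\sigma_m-\sigma_0$.

When one heavy quark is soft, the squared $2\to3$ matrix element tends to
$\sum_{i,j=1}^4C_{ij}F_{ij}$, where $C_{ij}$ depends only on the hard partons
(Appendix~\ref{app:soft}). Let $dB$ be the massless $2\to2$ phase space,
including flux and parton distributions. It is summed over the channels, over
the choice of the soft quark, and over the choice of the hard parton called 3.
Set $s=-1$ if parton 3 is a heavy quark and $s=+1$ otherwise. Our main result,
derived in Appendix~\ref{app:main}, is
\begin{equation}
  \label{eq:main}
  \sigma_m-\sigma_0=\frac1{16\pi^3}\int dB\;g\,s\sum_{i,j}C_{ij}
  \Big[\,m\,L_{ij}+\int d\Phi\,(1-2w)\,q\,F_{ij}\Big]
  +\cO\Big(\frac{m^2}{Q^2}\ln^2\frac Qm\Big).
\end{equation}
It has three consequences.

\paragraph{The base algorithms have linear corrections.}
For $q=0$, eq.~(\ref{eq:main}) gives the linear term at any $R\le1$. At small
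$R$ it becomes (Appendix~\ref{app:smallR})
\begin{equation}
  \label{eq:smallR}
  \sigma_m-\sigma_0\simeq\int g\;\frac{\as\,m}{2R_{\rm eff}\,\pt}\,
  \big(C_F\,d\sigma_b-2T_R\,d\sigma_g\big).
\end{equation}
Here $d\sigma_b$ and $d\sigma_g$ are the leading-order $b$-jet and gluon-jet
cross sections. For IFN one has $R_{\rm eff}=R$, with relative corrections
$\cO(R^2)$. For flavour-$k_t$ one has $R_{\rm eff}=R\,(1+e^{-|Y|})^{1/2}$, with
relative corrections $\cO(R)$. Since $\sigma_g\gg\sigma_b$, the coefficient is
not zero, and the estimate $m^2/\pt^2$ of Refs.~\cite{BSZ07,Z07} does not hold.

To see the size of the effect, take IFN with $\as=0.12$, $m=4.75$~GeV, $R=0.4$
and $\pt=100$~GeV. The second term of eq.~(\ref{eq:smallR}) is then $-0.7\%$ of
the gluon-jet rate, while the whole $b$-jet rate is only a few per cent of it.
No other choice of the region $A$ makes all the $L_{ij}$ vanish, because
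$L_{11}=-\int_Ae^y\,dy\,d\phi$ is always negative.

\paragraph{The improved algorithm has quadratic corrections.}
If $q$ obeys eq.~(\ref{eq:cond}), the square bracket in eq.~(\ref{eq:main})
vanishes and
\begin{equation}
  \label{eq:quad}
  \sigma_m=\sigma_0+\cO\Big(\frac{m^2}{Q^2}\ln^2\frac Qm\Big).
\end{equation}
The cancellation is exact in $R$ and in the number of colours, and it holds in
each partonic channel and for any parton distributions. In particular there is
a jet definition with exact anti-$k_t$ kinematics and tags 0 or 1 whose NLO
spectrum is given by the massless calculation to quadratic accuracy.

\paragraph{A threshold removes the dominant term.}
A much simpler rule gives a partial improvement. For IFN take
$q=w\,\Theta(u\,m/R-k_t)$. This ignores the flavour of a lone slow quark inside
the jet if its transverse momentum is below $u\,m/R$. For
\begin{equation}
  \label{eq:u}
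  u\ln(1+u^2)-2u+2\arctan u=\pi,\qquad\text{that is}\quad u\simeq2.88,
\end{equation}
the linear term is reduced from $\cO(m/R)$ to $\cO(mR)$
(Appendix~\ref{app:smallR}).

\medskip
We stress that these are asymptotic statements at NLO. We have not computed the
coefficient of the quadratic term, which depends on $q$. It may be large for the
solution with integer tags, for which we have no useful bound on the size of the
windows. At the next order we expect linear terms to return, if only because a
soft $b\bar b$ pair shifts the jet momentum by an amount of order $m$.

The formulae apply equally to charm jets, although hadronisation will affect a
slow charm quark more than a slow bottom quark. As for a measurement, the
improvement uses the momenta of the heavy hadrons in the event, which the base
algorithms already require. The threshold rule involves a scale $2.88\,m/R$,
about 34~GeV for $b$-jets with $R=0.4$. It is the natural first candidate for a
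numerical study at large $\pt$.

\appendix

\section{Derivation of the mass expansion}
\label{app:main}

We set $Q=1$. We call a contribution \emph{regular} if it equals a polynomial in
$\ln m$ plus $\cO(m^2\ln^2m)$. We take $q=0$ until Section~\ref{app:retag}.

\subsection{Three-parton events}

We need three properties of the base algorithms on events with three partons.
\begin{itemize}
\item[(a)] The clustering depends only on the transverse momenta, rapidities and
  azimuths of the partons. Merging adds four-momenta and flavours.
\item[(b)] The softest parton is merged with a hard one if it lies within a
  fixed distance $\Delta R$ of it. It is not merged if its rapidity is large.
\item[(c)] A soft heavy quark is merged with parton 3 in a region that differs
  from $A$ by an area $\cO(E)$. The same holds for a soft light parton, with $A$
  replaced by the cone of radius $R$.
\end{itemize}
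In both algorithms the two objects left after one merging are back to back and
do not merge again, which gives (a).

Anti-$k_t$ merges a pair exactly when $\Delta R<R$, and no neutralisation takes
place. Indeed, the only candidate for it is the third parton, which is harder
than both members of the pair and at least $\pi-R$ away from them in azimuth.
Its angular distance in the notation of Ref.~\cite{IFN} is
$\Omega^2\ge2(1+\cos R)>3$, whereas the pair has
$\Omega^2\le(\cosh2R-1)/2<1.4$.

In flavour-$k_t$ a soft heavy quark has distance $k_t\pt\Delta R^2/R^2$ to a hard
parton, and distances $k_tk_{tB}$ and $k_tk_{t\bar B}$ to the beams. Comparing
them gives eq.~(\ref{eq:A}), and hence (b) and (c). A soft light parton has the
ordinary $k_t$ distances.

We split the real emission with a smooth partition of unity into three sectors.
In each sector a given parton $k$ has a transverse momentum at most $1.1$ times
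that of either of the other two. These two, labelled 3 and 4, are then hard and
more than $\pi/2$ apart in azimuth. As integration variables we use $k$ and the
Born variables $p_{t3},y_3,y_4$, which range over a compact set.

The squared matrix element is a rational function of the momenta and of $m$. It
is even in $m$, because the trace of an odd number of Dirac matrices vanishes.
Its only denominators that can become small are the four propagators $D_i$ that
contain $k$ and one hard leg $i$. Each appears at most squared.

\subsection{A collinear integral}

Let $N(\vec\theta,\mu^2)$ be smooth, with compact support in
$\vec\theta\in\mathbb R^2$, and suppose that $N=\cO(\theta^2+\mu^2)$. Then
\begin{equation}
  \label{eq:lemma}
  \int d^2\theta\,\frac{N}{(\theta^2+\mu^2)^2}
  =a\ln\mu+b+\cO(\mu^2\ln\mu),
\end{equation}
uniformly in any parameters on which $N$ depends smoothly over a compact range.

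To prove this, expand $N$ on a disc through third order, counting $\mu^2$ as
second order. The third-order terms are odd in $\vec\theta$ and integrate to
zero. The second-order terms are elementary and give $a\ln\mu+b+\cO(\mu^2)$.
The rest of the integrand is bounded, and its derivative with respect to $\mu^2$
is $\cO(1/(\theta^2+\mu^2))$. Its integral therefore differs from the value at
$\mu=0$ by $\cO(\mu^2\ln\mu)$. An extra factor $\ln\theta^2$ in the integrand
adds one power of $\ln\mu$ throughout.

Every collinear region that is screened by the mass has this form. As a function
of the direction of $k$, the propagator $D_i$ has a non-degenerate minimum of
order $\mu^2$, where $\mu$ is $m$ divided by the energy scale of the softer
massive particle involved. In suitable smooth coordinates $D_i$ is thus a smooth
non-vanishing factor times $\theta^2+\mu^2$. The bound on $N$ is the statement of
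quasi-collinear factorisation~\cite{CDT}: the squared matrix element is
$\cO(1/(\theta^2+\mu^2))$. By (b), the observable is smooth in these regions.

\subsection{Contributions with two hard heavy quarks}

The Born term is smooth in $m^2$. The one-loop amplitudes~\cite{KM} consist of
rational functions, logarithms and dilogarithms of $m^2$, the Mandelstam
invariants and $(1-4m^2/\hat s)^{1/2}$. At fixed angle they expand in integer
powers of $m^2$ with at most two logarithms, so they are regular.

In the sector where $k$ is a light parton, we expand the soft and initial-state
collinear singularities in plus distributions~\cite{FKS}. Near a heavy quark of
energy $E_i$, the propagator is the energy of $k$ times a smooth multiple of
$\theta^2+\mu^2$. Here $\mu=m/E_i$ stays of order $m$ however soft $k$ is.
Equation~(\ref{eq:lemma}) therefore applies uniformly in the energy of $k$, also
after the soft subtraction. The term that multiplies the soft pole brings the
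extra factor $\ln\theta^2$. Away from the heavy quarks the integrand is smooth
in $m^2$, and by (a) the clustering boundaries do not depend on $m$. This sector
is also regular.

\subsection{The soft-quark limit}
\label{app:soft}

Now let $k$ be a heavy quark, say the antiquark, and scale $k$ and $m$ to zero
together. The leading diagrams are those with a propagator $1/(2p_i\cdot k)$.
The argument below is the massive version of the soft-quark expansion of
Ref.~\cite{vBBLW}.

If leg $i$ is a gluon, the spinor $v(k)$ is multiplied by
$\not\!p_i\not\!\epsilon(p_i)$. If leg $i$ is the hard heavy quark, the pair
comes from a nearly on-shell gluon. The unphysical polarisations of this gluon
drop out by the Ward identity and the Dirac equation, and $v(k)$ is multiplied by
$\bar u(p_i)\!\not\!\epsilon(p_i)$. In both cases $v(k)$ is contracted with one
of the Weyl spinors of $p_i$. The leading amplitude is therefore
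\[
  \sum_i\frac{A_i\,\langle i|v(k)+B_i\,[i|v(k)}{2p_i\cdot k},
\]
with $A_i$ and $B_i$ independent of $k$ and $m$.

We square this and use $\sum v\bar v=\;\not\!k-m$. The terms linear in $m$ cancel,
since the result is even in $m$. The others are proportional to
$\langle i|k|j]$, which is a multiple of $K_{ij}$ plus a term linear in $k_y$.
The terms in $k_y$ cancel as well, because the hard momenta have no $y$
component and the unpolarised tree-level result depends only on scalar products.
What remains is $\sum_{ij}C_{ij}F_{ij}$, with $C$ real and symmetric.

In the same limit the tag of jet 3 is $n+sw$, where $n=1$ if parton 3 is a heavy
quark, $n=0$ otherwise, and $s=1-2n$.

\subsection{Reduction to the soft limit}

We divide the range of $E$ smoothly into shells $E\sim x$, with $x=2^{-r}$ and
$r$ an integer. In each shell we write $k=x\hat k$ and $m=x\mu$. The measure
scales as $x^2$ and the squared matrix element as $1/x$, so the shell contributes
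$x\,I(x,\mu)$. Here $I(0,\mu)$ is given by the soft limit above.

Consider first $\mu\ll1$. Once the factors $D_i/x$ are taken out, the integrand
of $I$ is smooth in $\hat k$, $\mu^2$ and $x$, including at $x=0$. Near a
collinear direction it has the form of eq.~(\ref{eq:lemma}), with a numerator
$N(x)$ that is smooth in $x$. Hence $[N(x)-N(0)]/x$ also satisfies the
hypotheses of that equation. Away from the collinear directions we use the
variables $\hat k_t,y,\phi$. There the integrand is smooth in $\mu^2$ on each
side of the clustering boundaries. These do not depend on $\mu$, by (a), and they
move by $\cO(x)$, by (c). Together this gives
\begin{equation}
  x\,[I(x,\mu)-I(0,\mu)]
  =x^2\big[a(x)\ln\mu+b(x)+\cO(\mu^2\ln\mu)\big],
\end{equation}
with $a$ and $b$ bounded and independent of $m$.

The error is $\cO(m^2\ln m)$ in each shell, and there are $\cO(|\ln m|)$ shells.
In the few shells with $x\sim m$ the left-hand side is $\cO(m^2)$. Extending the
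sum of the $a$ and $b$ terms down to $x=0$ also costs $\cO(m^2)$. The sum of these
differences is therefore regular. So are the finitely many shells with $x\sim1$,
which include all events in which $k$ forms a counted jet by itself. Up to regular
terms we are left with
\begin{equation}
  \label{eq:left}
  \frac1{16\pi^3}\int dB\,g\sum_{i,j}C_{ij}\int d\Phi\,\chi(E)\,F_{ij}\,(n+sw),
\end{equation}
where $\chi$ is a smooth cutoff at $E\sim1$ that equals 1 for small $E$.

\subsection{The soft integral}

The key step is that $F_{ij}$ is a divergence on the mass shell. Write
$K_{ij}=\alpha k^++\beta k^--\gamma k_x$, so that
$\alpha=\lambda_i^0\lambda_j^0$, $\beta=\lambda_i^1\lambda_j^1$ and
$\gamma=\lambda_i^0\lambda_j^1+\lambda_i^1\lambda_j^0$. Define the constant vector
field
\[
  V=2\beta\frac\partial{\partial k^+}+2\alpha\frac\partial{\partial k^-}
  +\gamma\frac\partial{\partial k_x}.
\]
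With $k^2=k^+k^--k_x^2-k_y^2$, direct substitution gives
$VK_{ii}=VK_{jj}=0$ and $Vk^2=2K_{ij}$. The vector field
\begin{equation}
  {\cal J}=F_{ij}\;k\cdot\partial-\frac{k^2}{K_{ii}K_{jj}}\,V
\end{equation}
then satisfies ${\cal J}k^2=0$, so it is tangent to the mass shell. Since
$F_{ij}$ is homogeneous of degree $-1$, its four-divergence is
$(4-1)F_{ij}-2F_{ij}=F_{ij}$.

All $K_{ii}$ are positive on the massive shell, so we may integrate by parts.
Using $k\cdot\partial w=0$, we find
\begin{equation}
  \label{eq:parts}
  \int d\Phi\,\chi\,F_{ij}\,(n+sw)=-\int d\Phi\,(n+sw)\,{\cal J}\chi
  +s\,m^2\int d\Phi\,\chi\,\frac{Vw}{K_{ii}K_{jj}} .
\end{equation}
The first term on the right is supported at $E\sim1$, and it is regular by
eq.~(\ref{eq:lemma}).

The second term is supported on $\partial A$. We have
\[
  Vy=-\frac{\partial_y\kappa_{ij}}{m_t},\qquad
  V\phi=-\frac{\gamma\sin\phi}{k_t},\qquad
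  \gamma=-\partial_X\kappa_{ij},\qquad
  \nabla w=-(n_y,n_\phi)\,\delta_{\partial A}.
\]
Put $d\Phi=k_t\,dk_t\,dy\,d\phi$ and $k_t=m\tan\vartheta$, so that
$dk_t=m_t^2\,d\vartheta/m$. With $\chi$ replaced by 1, the second term becomes
exactly $s\,m\,L_{ij}$. The cutoff affects only $\pi/2-\vartheta=\cO(m)$, and so
changes the result by $\cO(m^2)$. This proves eq.~(\ref{eq:main}) for $q=0$.

As a check, eq.~(\ref{eq:L}) gives $L_{11}=-\int_Ae^y\,dy\,d\phi$ and
$L_{12}=\frac\pi2\int_A\cos\phi\,dy\,d\phi$. These are the terms linear in $m$
that one finds by integrating $F_{11}=e^y/m_t$ and
$F_{12}=-k_t\cos\phi/m_t^2$ directly.

\subsection{The change of tag}
\label{app:retag}

The function $q$ is non-zero only for $E=\cO(m)$. In such an event the other two
partons are hard, so the condition in step 2 holds. There are no collinear
enhancements at these energies. The soft limit is accurate to relative order $m$,
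and the jet axes and the region $A$ are displaced by $\cO(m)$. For $t=n+sw$ one
has $1-2t=s(1-2w)$. Equation~(\ref{eq:retag}) therefore adds $s(1-2w)q$ to the
factor $n+sw$ in eq.~(\ref{eq:left}). The added term is $\cO(m)$ and its error is
$\cO(m^2)$. This completes the derivation of eq.~(\ref{eq:main}).

\section{Solution of the improvement conditions}

\subsection{Linear independence}
\label{app:indep}

Suppose that $\sum_{ij}H_{ij}F_{ij}=0$, with $H$ symmetric, on an open part of
the mass shell. Then this is an identity between rational functions of
$k^+,k^-,k_x$. We may therefore replace the matrix in eq.~(\ref{eq:F}) by
$\xi\zeta^T+\zeta\xi^T$, with arbitrary two-vectors $\xi$ and $\zeta$. This gives
\[
  \sum_{i,j}\frac{H_{ij}}{(\xi\cdot\lambda_i)(\zeta\cdot\lambda_j)}=0 .
\]
No two $\lambda_i$ are parallel, so the poles are distinct and $H=0$. The ten
$F_a$ are thus linearly independent, and $G$ is positive definite. Substitution
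shows that eq.~(\ref{eq:gram}) solves eq.~(\ref{eq:cond}).

\subsection{A solution with integer tags}
\label{app:integer}

Let $f_{ij}(y,X)=\kappa_{ij}/(\kappa_{ii}\kappa_{jj})$, regarded as a vector
$f\in\mathbb R^{10}$. At fixed $y$ and $k_y$ we have
$m_t^2=(m^2+k_y^2)/(1-X^2)$ and $k_x=Xm_t$. It follows that
\begin{equation}
  \label{eq:flat}
  F_{ij}\,d\Phi=f_{ij}(y,X)\,\frac{dy\,dX}{1-X^2}\,dk_y\,,
\end{equation}
which is exactly uniform in $k_y$.

For $|k_y|\gg m$ the edge of the cone becomes the curve
$\Gamma$: $X=\cos\sqrt{R^2-y^2}$, $|y|\le R$, in the strip $|X|<1$. Let $\eta=-1$
on the side of $\Gamma$ that corresponds to the inside of the cone, and
$\eta=+1$ on the other side. We claim that, for every $Y$, the non-negative
combinations of the vectors $\eta f(y,X)$ fill $\mathbb R^{10}$.

If they did not, they would lie in a half-space, and there would be an $H\ne0$
with $\eta\,H\cdot f\ge0$ throughout the strip. By continuity $H\cdot f$ would
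vanish on $\Gamma$. Now $e^{3y}\,H\cdot f\,\prod_l\kappa_{ll}$ is a polynomial
$P(e^y,X)$. The function $P(e^y,\cos\sqrt{R^2-y^2})$ is entire in $y$ and would
vanish on an interval, and hence everywhere. Take $y=y_0+2\pi ir$, with $y_0>0$
and $r$ a large integer. The first argument of $P$ stays equal to $e^{y_0}$. The
second is $\cosh(y_0+\delta_r)$, where $\delta_r\simeq-R^2/(2y)$ is non-zero and
tends to zero. It therefore takes infinitely many values, so $P(e^{y_0},X)$
vanishes for all $X$. As $y_0$ is arbitrary, $P=0$. Appendix~\ref{app:indep} then
gives $H=0$, a contradiction. This proves the claim.

Finitely many of the vectors $\eta f$ already have $\mathbb R^{10}$ as their
non-negative span, and this property is stable under small changes of the
vectors. The kinematically allowed range of $Y$ is compact. We can therefore
choose finitely many small disjoint discs ${\cal D}_c$ in the strip, away from
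$\Gamma$ and from $|X|=1$, such that the vectors
\[
  b_c(Y)=2\eta\int_{{\cal D}_c}\frac{dy\,dX}{1-X^2}\,f(y,X)
\]
have this property for all allowed $Y$.

The equation $\sum_c\rho_c\,b_c=-L$ then has a non-negative solution at each $Y$.
Since $-\sum_cb_c$ is itself a non-negative combination, we can make all $\rho_c$
strictly positive. The $b_c$ have rank ten, so this solution extends smoothly to
nearby $Y$. A partition of unity joins the local solutions into smooth positive
functions $\rho_c(Y)$.

Finally, set $q=1$ if, for some $c$,
\begin{equation}
  (y,X)\in{\cal D}_c\quad\text{and}\quad\tau<|k_y|/m<\tau+\rho_c(Y),
\end{equation}
and set $q=0$ otherwise. In these windows $1-v^2\le1/(1+\tau^2)$. For a large
enough constant $\tau$ we thus have $1-2w=\eta$ there. By eq.~(\ref{eq:flat}), the
left-hand side of eq.~(\ref{eq:cond}) is $m\sum_c\rho_cb_c=-mL$, as required.

\subsection{Small radius and the threshold rule}
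\label{app:smallR}

On the edge of the cone, with $\varepsilon=\cos\vartheta$, we have
$\kappa_{33}\simeq R^2+\varepsilon^2$, and the numerator of $L_{33}$ is $2R$. Both
hold up to relative corrections $\cO(R^2+\varepsilon^2)$. Hence
\begin{equation}
  L_{33}=4\pi R^2\int_0^\infty\frac{d\varepsilon}{(R^2+\varepsilon^2)^2}+\cO(R)
  =\frac{\pi^2}R+\cO(R).
\end{equation}
In $L_{3j}$ with $j\ne3$, the only term that could be $\cO(1)$ is odd in $y$ and
integrates to zero. So all the other $L_{ij}$ are $\cO(R)$. For flavour-$k_t$ one
has $h(y)=(1+e^{-|Y|})(1+\cO(R))$ on $\partial A$, which replaces $R$ by
$R_{\rm eff}$.

The coefficient $C_{33}$ is fixed by the collinear pole. It is $8\pi\as P/\pt$
times the squared Born matrix element for the parent parton, where $P$ is the
soft-quark limit of the splitting function. For a gluon parent, $P=T_R$ for each
of the two choices of soft quark, and $s=-1$. For a heavy parent, $P=C_F$ and
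$s=+1$. Inserting these in eq.~(\ref{eq:main}) gives eq.~(\ref{eq:smallR}). Its
second term agrees with the independent collinear calculation in
eq.~(\ref{eq:estimate}).

For the threshold rule, $(1-2w)q=-w\,\Theta(um/R-k_t)$ and
$F_{ij}\,d\Phi=f_{ij}\,dm_t\,dy\,d\phi$. Inside the cone,
$f_{33}=1/(y^2+\phi^2+m^2/m_t^2)+\cO(1)$. The parts of the other $f_{ij}$ that are
even in $y$ are bounded. Bounded terms contribute $\cO(R^2\cdot m/R)=\cO(mR)$.
The remaining term is
\[
  \int d\Phi\,(1-2w)\,q\,F_{33}
  =-\frac{\pi m}R\int_0^udx\,\ln(1+x^2)+\cO(mR).
\]
This cancels $mL_{33}$ up to $\cO(mR)$ when the integral equals $\pi$, which is
eq.~(\ref{eq:u}).

\end{document}
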